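\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Nodal radial solutions of the Brezis--Nirenberg problem]{An elementary asymptotic analysis of nodal radial solutions of the Brezis--Nirenberg problem in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iacopetti and Pacella on the blow-up of radial solutions with two nodal regions of the Brezis--Nirenberg problem in the ball, for $N=3,4,5,6$. The argument rests on one Pohozaev function and on the lemmas of Gronwall and Sturm. It also yields the limit values of the parameter, and it uses no earlier asymptotic result.
\end{abstract}

\maketitle

\section{Introduction}

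Let $B_1$ be the unit ball of $\R^N$, $N\ge3$, and let $2^*=\frac{2N}{N-2}$. This paper concerns radial sign-changing solutions of
\begin{equation}\label{BN}
\begin{cases}
-\Delta u=\lambda u+|u|^{2^*-2}u & \hbox{in } B_1,\\
u=0 & \hbox{on } \partial B_1,
\end{cases}
\end{equation}
with $\lambda>0$. Our purpose is to derive their blow-up behavior in dimensions $3\le N\le 6$ directly from the differential equation.

We begin with the background. Brezis and Nirenberg \cite{BN} showed that \eqref{BN} has a positive solution exactly when $0<\lambda<\lambda_1$ if $N\ge4$, and exactly when $\lambda_1/4<\lambda<\lambda_1$ if $N=3$. Here $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $B_1$. For nodal solutions the dividing line lies between $N=6$ and $N=7$. If $N\ge7$, radial nodal solutions exist for all small $\lambda$ \cite{CSS}, and those of least energy form a tower of two bubbles as $\lambda\to0$ \cite{Iac}. If $N\le6$ there are none for small $\lambda$, and blow-up takes place at a positive value of the parameter. This was found by Atkinson, Brezis and Peletier \cite{ABP}; see also \cite{AY1,AP2}.

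For two nodal regions, the limit profile in low dimensions was described by Iacopetti and Pacella \cite{IP}. To state their result we set $u^\pm=\max\{\pm u,0\}$, $\beta=\frac2{N-2}$ and
\[
J_\lambda(u)=\frac12\int_{B_1}(|\nabla u|^2-\lambda u^2)\,dx-\frac1{2^*}\int_{B_1}|u|^{2^*}dx,\qquad
U(x)=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-\frac{N-2}2}.
\]
The standard bubble $U$ solves $-\Delta U=U^{2^*-1}$ in $\R^N$, and $\int_{\R^N}U^{2^*}dx=S^{N/2}$, where $S$ is the best Sobolev constant \cite{Ta}.

\begin{teo}\label{main}
Let $3\le N\le6$. Radial solutions $(\lambda,u)$ of \eqref{BN} with exactly two nodal regions and $M:=u(0)>0$ exist with $M$ arbitrarily large, and they satisfy $M=\|u\|_\infty$. As $M\to+\infty$, the positive part concentrates at the origin:
\begin{equation}\label{pos}
\begin{gathered}
M^{-1}u^+(M^{-\beta}\,\cdot\,)\to U\ \hbox{ in } C^2_{loc}(\R^N),\qquad J_\lambda(u^+)\to\tfrac1N S^{N/2},\\
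u^+\to0\ \hbox{ locally uniformly in } \overline B_1\setminus\{0\}.
\end{gathered}
\end{equation}
Moreover:
\begin{itemize}
\item[\textbf{(i)}] if $N=6$, there is exactly one $\lambda_0>0$ for which \eqref{BN} has a positive solution $u_0$ with $u_0(0)=\lambda_0/2$. We have $\lambda_0<\lambda_1$, $\lambda\to\lambda_0$, and $u^-$ converges in $C^2_{loc}(\overline B_1\setminus\{0\})$ to $u_0$, which is the only positive solution for $\lambda_0$. Also $\|u^-\|_\infty\to\lambda_0/2$ and $J_\lambda(u)\to\frac16S^3+J_{\lambda_0}(u_0)<\frac13S^3$;
\item[\textbf{(ii)}] if $N=4,5$, then $\lambda\to\lambda_1$ and $u^-\to0$ uniformly in $B_1$;
\item[\textbf{(iii)}] if $N=3$, then $\lambda\to\frac94\lambda_1=\frac94\pi^2$ and $u^-\to0$ uniformly in $B_1$.
\end{itemize}
The nodal radius tends to $0$ if $N=4,5,6$, and to $\frac13$ if $N=3$.
\end{teo}

In \cite{IP} the limit is taken either as $M\to+\infty$ or as the shooting parameter $\gamma$ of Section 2 tends to $+\infty$. We shall see that the two are equivalent.

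The proof in \cite{IP} relies on the Emden--Fowler analysis of \cite{ABP} and related papers. That analysis supplies the asymptotics of the first zero, of the slope there, of the first minimum when $N=6$, and of $\lambda$ when $N\le5$. Amadori, Gladiali, Grossi, Pistoia and Vaira \cite{AGGPV} later took a different route, starting from the sharp blow-up rates for positive solutions of Brezis and Peletier \cite{BP} and Han \cite{Han}. They also treat more nodal regions and find the rates in terms of $\lambda$, which we do not discuss. For related solutions in other domains see \cite{IV,PV}.

Our proof needs none of these estimates. Scale the equation so that $\lambda=1$, and let $v$ be the scaled solution, $\rho$ its first zero and $p=2^*-1$. Beyond $\rho$ the solution is governed by the single number
\[
b=\frac{\rho\,|v'(\rho)|}{N-2}=\frac2{N-2}\,\frac{\int_{B_\rho}v^2\,dx}{\int_{B_\rho}(v+v^p)\,dx},
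\]
where the second equality is exact. Since $v$ lies below a bubble, the limit of this quotient can be read off. It is $0$ if $p>2$, that is $N\le5$, and it is $\frac12$ if $p=2$, that is $N=6$. One application of Gronwall's lemma then settles $N=4,5,6$ together. For $N=3$ the same Pohozaev identity forces $\cos\rho\to0$.

Several ingredients are known, and we reprove them in a few lines. The comparison with the bubble, and its proof through a Pohozaev function, go back to Atkinson and Peletier \cite{AP1}. The bound $|v|\le b$ beyond $\rho$ is in \cite{AGGPV}, and a close variant is in \cite{ABP}, where the limit profiles away from the origin also first appear. As we recall it, combining the Pohozaev identity at the node with the integrated equation is the idea of the nonexistence proof of Adimurthi and Yadava \cite{AY1}. Our contribution is to show that these elementary facts suffice for the whole theorem.

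Besides the value of $\int U^{2^*}$ and textbook facts on ordinary differential equations, we quote only the following: \emph{positive solutions of \eqref{BN} are radial \cite{GNN}, and for each $\lambda$ there is at most one \cite{AY2}.} This is used only for the uniqueness assertions in (i), and not for any convergence.

Section 2 contains the identities and bounds valid for every solution. Section 3 deals with the positive part. The negative part is treated in Section 4 for $N=4,5,6$ and in Section 5 for $N=3$.

\section{Preliminary results}

We identify radial functions with functions of $r=|x|$. If $y$ is radial and $-\Delta y=g$, two integrations give, for $0\le a<r$,
\begin{equation}\label{volt}
y(r)=y(a)+\frac{a\,y'(a)}{N-2}\Big(1-\Big(\frac ar\Big)^{N-2}\Big)-\int_a^rK(r,t)\,g(t)\,dt,
\end{equation}
where $K(r,t)=\frac t{N-2}\big(1-(t/r)^{N-2}\big)\in[0,t]$.

Let $p=2^*-1=1+2\beta$ and $f(t)=t+|t|^{p-1}t$. For $\gamma>0$ let $v=v_\gamma$ be the unique solution of
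\begin{equation}\label{ivp}
v''+\frac{N-1}r\,v'+f(v)=0,\qquad v(0)=\gamma,\quad v'(0)=0.
\end{equation}
The energy $\frac12v'^2+\frac12v^2+\frac1{2^*}|v|^{2^*}$ is nonincreasing. Hence $v$ is defined on $[0,\infty)$, and
\begin{equation}\label{en}
v'(a)=0\quad\Longrightarrow\quad |v|\le|v(a)|\ \hbox{ on }[a,\infty).
\end{equation}
The zeros of $v$ are simple, by uniqueness for the Cauchy problem.

Let $\varphi$ be the radial solution of $-\Delta\varphi=\varphi$ with $\varphi(0)=1$, and let $j_1<j_2$ be its first two zeros. Then $j_1^2=\lambda_1$, and $j_1=\pi$ if $N=3$. By Sturm's comparison theorem $v$ vanishes in $(0,j_1)$ and in $(j_1,j_2)$. So its first two zeros $\rho<R$ exist, and
\[
\rho<j_1,\qquad R<j_2.
\]
By scaling, the solutions in Theorem \ref{main} are exactly the pairs
\begin{equation}\label{scal}
\lambda=R^2,\qquad u(x)=R^{1/\beta}v_\gamma(R|x|),\qquad \gamma>0.
\end{equation}
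Their nodal radius is $\rho/R$, and $M=R^{1/\beta}\gamma=\|u\|_\infty$ by \eqref{en}. We set
\[
A=\int_0^\rho f(v)\,r^{N-1}dr,\qquad D=2\int_0^\rho v^2r^{N-1}dr,\qquad b=\frac{\rho\,|v'(\rho)|}{N-2}.
\]

\begin{lem}\label{key}
For every $\gamma>0$:
\begin{itemize}
\item[(a)] $\rho^{N-1}|v'(\rho)|=A$ and $\rho^Nv'(\rho)^2=D$; hence $\rho^{N-2}=\dfrac{A^2}D$ and $b=\dfrac D{(N-2)A}$;
\item[(b)] $0\le v(r)\le\gamma\,U(\gamma^\beta r)$ on $[0,\rho]$;
\item[(c)] $|v|\le b$ on $[\rho,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Integrating $(r^{N-1}v')'=-r^{N-1}f(v)$ shows that $v'<0$ on $(0,\rho]$ and gives the first identity in (a). Consider the Pohozaev function
\[
P(r)=r^Nv'^2+(N-2)\,r^{N-1}vv'+\tfrac{N-2}N\,r^Nvf(v).
\]
We have $P(0)=0$ and, by \eqref{ivp},
\[
P'=r^Nv'\Big(\tfrac{N-2}N\big(f(v)+vf'(v)\big)-2f(v)\Big)=-\tfrac4N\,r^Nvv'.
\]
An integration by parts gives $P(\rho)=D$, which completes (a).

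The same formula shows that $P>0$ on $(0,\rho)$. On this interval $\psi=v^{-\beta}$ satisfies
\[
\Big(\frac{\psi'}r\Big)'=\frac{\beta}{r\,v^{\beta+2}}\Big((\beta+1)v'^2+\frac Nr\,vv'+vf(v)\Big)=\frac{\beta(\beta+1)\,P}{r^{N+1}v^{\beta+2}}>0.
\]
As $r\to0$ we have $\psi'/r\to\frac\beta N\gamma^{-\beta-1}f(\gamma)>\frac\beta N\gamma^\beta$. Therefore $\psi(r)\ge\gamma^{-\beta}+\frac{\gamma^\beta r^2}{N(N-2)}$, and this is (b).

On $[\rho,R]$ we have $f(v)\le0$, so \eqref{volt} with $a=\rho$ gives $-b\le v\le0$ there. Applying \eqref{en} at a minimum point of $v$ in $(\rho,R)$ we obtain (c).
\end{proof}

From now on limits are taken as $\gamma\to+\infty$, and $C$ denotes constants depending only on $N$. Lemma \ref{key} and \eqref{scal} give at once
\begin{equation}\label{tail}
\gamma\,v(r)\le\big(N(N-2)\big)^{\frac{N-2}2}r^{2-N}\ \hbox{ on }(0,\rho],\qquad \|u^-\|_\infty\le R^{1/\beta}b.
\end{equation}

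\section{Energy and asymptotic profile of the positive part}

We rescale by setting
\[
\delta=\gamma^{-\beta},\qquad w(s)=\gamma^{-1}v(\delta s),\qquad \sigma=\rho/\delta.
\]
Then $-\Delta w=\delta^2w+|w|^{p-1}w$, $w(0)=1$ and $|w|\le1$. Subtract \eqref{volt} for $U$ from \eqref{volt} for $w$, both with $a=0$. Gronwall's lemma shows that $w\to U$ uniformly on bounded intervals. The same then holds for $w'(s)/s=\int_0^1t^{N-1}(\Delta w)(st)\,dt$ and, by the equation, for $w''$. Since $U>0$, the first zero $\sigma$ of $w$ tends to infinity. Together with Lemma \ref{key}(b), this gives
\begin{equation}\label{dom}
w\to U\ \hbox{ in } C^2_{loc}(\R^N),\qquad \sigma\to+\infty,\qquad 0\le w\le U\ \hbox{ on }[0,\sigma].
\end{equation}

Since $\sigma<R\gamma^\beta=M^\beta<j_2\gamma^\beta$, we see that $M\to+\infty$ if and only if $\gamma\to+\infty$.

\begin{proof}[Proof of \eqref{pos}]
By \eqref{scal}, the function $M^{-1}u^+(M^{-\beta}\,\cdot\,)$ equals $w$ in $B_\sigma$ and vanishes outside. So \eqref{dom} gives the first limit. It also gives $u^+(x)\le MU(M^\beta x)\le CM^{-1}|x|^{2-N}$, and hence the third. Testing \eqref{BN} with $u^\pm$ we find
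\begin{equation}\label{neh}
J_\lambda(u^\pm)=\frac1N\int_{B_1}(u^\pm)^{2^*}dx.
\end{equation}
By dominated convergence, $\int_{B_1}(u^+)^{2^*}dx=\int_{B_\sigma}w^{2^*}dx\to S^{N/2}$.
\end{proof}

Dominated convergence also yields a limit that we shall use twice:
\begin{equation}\label{mass}
\gamma\int_0^\rho v^pr^{N-1}dr=\int_0^\sigma w^ps^{N-1}ds\ \longrightarrow\ m:=\int_0^\infty U^ps^{N-1}ds\in(0,\infty).
\end{equation}

\section{The negative part in dimensions $N=4,5,6$}

We first compute the limits of $\rho$ and $b$.

\begin{prop}\label{rhob}
Let $N=4,5,6$. Then $\rho\to0$ and $b\to b_0$, where $b_0=0$ if $N=4,5$ and $b_0=\frac12$ if $N=6$.
\end{prop}

\begin{proof}
By \eqref{tail} and \eqref{mass}, and by a change of variable,
\[
\gamma A=m+o(1)+O(\rho^2),\qquad \gamma^2D=2\,\delta^{4-N}I,\quad\hbox{where } I=\int_0^\sigma w^2s^{N-1}ds.
\]
We apply \eqref{dom}, noting that $U^2s^{N-1}$ behaves like $s^{3-N}$ at infinity. If $N=5,6$, then $I\to\int_0^\infty U^2s^{N-1}ds\in(0,\infty)$ by dominated convergence. If $N=4$, then $I\to\infty$ by Fatou's lemma, and $I\le C\log\gamma$ because $\sigma\le j_1\gamma$.

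In all cases $\gamma^2D\to\infty$ while $\gamma A$ is bounded. So $\rho^{N-2}=(\gamma A)^2/(\gamma^2D)\to0$ by Lemma \ref{key}(a). It follows that $\gamma A\to m$, and
\[
b=\frac{\gamma D}{(N-2)\,\gamma A}=\frac{2+o(1)}{N-2}\;\gamma^{2-p}\,\frac Im .
\]
If $N=4,5$, then $p>2$ and $b\to0$. If $N=6$, then $p=2$, so $I\to m$ and $b\to\frac12$.
\end{proof}

For $c\ge0$ let $g_c(t)=t+c^{p-1}|t|^{p-1}t$. Let $Z$ be the radial solution of $-\Delta Z=g_{b_0}(Z)$ with $Z(0)=1$, and let $R_0$ be its first zero. Explicitly,
\[
Z=\varphi,\ \ R_0=j_1\quad\hbox{if } N=4,5;\qquad\qquad Z=2v_{1/2},\ \ R_0<j_1\quad\hbox{if } N=6.
\]
In both cases $|Z|\le1$, by the energy argument leading to \eqref{en}.

\begin{prop}\label{outer}
Let $N=4,5,6$. Then $-v/b\to Z$ in $C^2_{loc}((0,j_2])$, and $R\to R_0$.
\end{prop}

\begin{proof}
Let $z=0$ on $[0,\rho]$ and $z=-v/b$ on $[\rho,\infty)$. Then $|z|\le1$ by Lemma \ref{key}(c). With $h(r)=\min\{1,(\rho/r)^{N-2}\}$, formula \eqref{volt} gives for all $r>0$
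\begin{equation}\label{two}
z(r)+h(r)=1-\int_0^rK(r,t)\,g_b(z)\,dt,\qquad Z(r)=1-\int_0^rK(r,t)\,g_{b_0}(Z)\,dt.
\end{equation}
On $[-1,1]$ the function $g_{b_0}$ is Lipschitz and $g_b\to g_{b_0}$ uniformly. Also $\int_0^\infty h\,dt\le2\rho\to0$. Hence $e=|z+h-Z|$ satisfies, uniformly for $r\in(0,j_2]$,
\[
e(r)\le o(1)+C\int_0^r|z-Z|\,dt\le o(1)+C\int_0^re\,dt.
\]
By Gronwall's lemma, $z+h\to Z$ uniformly on $(0,j_2]$. In particular $z\to Z$ locally uniformly there. The same follows for $z'$ from
\[
r^{N-1}z'(r)=(N-2)\rho^{N-2}-\int_0^rg_b(z)\,t^{N-1}dt\qquad(r>\rho),
\]
and then for $z''$ from the equation.

For $\rho\le t\le R$ we have $K(R,t)\le t\,(1-h(R))$. So \eqref{two} at $r=R$ gives
\[
0<1-h(R)\le\big(1-h(R)\big)\,g_b(1)\,R^2/2 .
\]
Thus $R$ stays away from $0$, and $h(R)\to0$. Since $z(R)=0$ and $z\ge0$ on $[0,R]$, every limit point $R_*\in(0,j_2]$ of $R$ satisfies $Z(R_*)=0$ and $Z\ge0$ on $(0,R_*)$. As $Z$ changes sign at $R_0$, we conclude that $R_*=R_0$.
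\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
By Propositions \ref{rhob} and \ref{outer}, $\lambda=R^2\to R_0^2$ and $\rho/R\to0$. If $N=4,5$, then $R_0^2=\lambda_1$, and $\|u^-\|_\infty\le R^{1/\beta}b\to0$ by \eqref{tail}. This proves (ii).

Let $N=6$, so that $1/\beta=2$, and define
\[
\lambda_0=R_0^2<\lambda_1,\qquad u_0(x)=\lambda_0\,v_{1/2}(R_0|x|).
\]
Then $u_0$ is a positive solution of \eqref{BN} for $\lambda_0$, and $u_0(0)=\lambda_0/2$. It is the only positive solution for $\lambda_0$, by the result quoted in the Introduction. Conversely, a positive solution for a parameter $\mu$ with value $\mu/2$ at the origin is radial, so it equals $\mu\,v_{1/2}(\sqrt\mu\,|x|)$. This forces $\sqrt\mu=R_0$, and hence characterizes $\lambda_0$.

For $|x|\ge\rho/R$ we have $u^-(x)=-R^2v(R|x|)$. By Propositions \ref{rhob} and \ref{outer}, this converges to $\frac12R_0^2Z(R_0|x|)=u_0(x)$ in $C^2_{loc}(\overline B_1\setminus\{0\})$. Since also $\|u^-\|_\infty\le R^2b\to u_0(0)$, we get $\|u^-\|_\infty\to\lambda_0/2$.

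Finally, \eqref{neh} and bounded convergence give $J_\lambda(u^-)\to\frac16\int_{B_1}u_0^3\,dx=J_{\lambda_0}(u_0)$. By Lemma \ref{key}(b) with $\gamma=\frac12$, the function $u_0$ lies below a rescaled bubble in $B_1$, so $\int_{B_1}u_0^3\,dx<\int_{\R^6}U^3dx=S^3$. As $J_\lambda(u)=J_\lambda(u^+)+J_\lambda(u^-)$, the last assertion of (i) follows from \eqref{pos}.
\end{proof}

\section{The negative part in dimension $N=3$}

In this case the first zero does not collapse. Its limit corresponds to the threshold $\lambda_1/4$ of \cite{BN}.

\begin{prop}\label{three}
Let $N=3$. Then $b\le\sqrt6/\gamma$ and $\rho\to\pi/2$.
\end{prop}

\begin{proof}
Let $y=\gamma\,r\,v$ and $\alpha=-y'(\rho)=\gamma b$. Then $y''+y=-\gamma\,r\,v^5$, and $0\le y\le\sqrt3$ on $[0,\rho]$ by \eqref{tail}. The second identity of Lemma \ref{key}(a) reads
\begin{equation}\label{poh3}
\rho\,\alpha^2=2\int_0^\rho y^2\,dr.
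\end{equation}
Hence $\alpha\le\sqrt6$, which is the first claim.

Variation of constants from the point $\rho$ gives, for $0\le r\le\rho$,
\[
y(r)=\alpha\sin(\rho-r)-E(r),\qquad E(r)=\gamma\int_r^\rho\sin(t-r)\,t\,v(t)^5\,dt.
\]
Since $\rho<\pi$, we have $0\le\sin(t-r)\le t$ in this integral. So by \eqref{dom}, as in \eqref{mass},
\[
0\le E(r)\le\int_{r/\delta}^\infty U^5s^2\,ds,\qquad E(0)=\int_0^\sigma\frac{\sin\delta s}{\delta s}\,w^5s^2\,ds\to m.
\]
The upper bound is at most $m$, and it tends to $0$ for each $r>0$. Therefore \eqref{poh3} becomes
\[
\rho\,\alpha^2=2\alpha^2\int_0^\rho\sin^2(\rho-r)\,dr+o(1)=\alpha^2(\rho-\sin\rho\cos\rho)+o(1).
\]
Thus $\alpha^2\sin\rho\cos\rho\to0$, and a fortiori $(\alpha\sin\rho)^2\cos\rho\to0$. But $y(0)=0$ gives $\alpha\sin\rho=E(0)\to m>0$. So $\cos\rho\to0$, and $\rho\to\pi/2$ because $0<\rho<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
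The points $\rho$ and $R$ are consecutive zeros of $y=\gamma\,r\,v$, which solves $y''+(1+v^4)y=0$. Between them $|v|\le b$, by Lemma \ref{key}(c). Sturm's theorem gives
\[
\pi\,(1+b^4)^{-1/2}\le R-\rho\le\pi .
\]
By Proposition \ref{three}, $R\to\frac32\pi$. Hence $\lambda=R^2\to\frac94\pi^2$, the nodal radius $\rho/R$ tends to $\frac13$, and $\|u^-\|_\infty\le R^{1/2}b\to0$ by \eqref{tail}.
\end{proof}

\end{document}
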